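# On the completeness of the open Toda chain method for the Davey–Stewartson I equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the Davey–Stewartson I equation containing an arbitrary function are studied. It is proved that the dressing Toda chain of a solution terminates if and only if the linearized equation is solved by differential operators applied to an arbitrary solution of a one-dimensional Schrödinger equation. The least possible order equals half the length of the chain. Consequently, every family built from such a function, its derivatives up to order $d$ and $s$ quadratures comes from an open chain of length at most $2(d+s)$, and this bound is sharp. All solutions generated by open chains are determined. There are none for odd length, and for length $2m$ they are exactly the nondegenerate Gram solutions of size $m$. This settles a hypothesis of Habibullin and Khakimova.

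## 1 Introduction

We study explicit solutions, containing arbitrary functions, of the Davey–Stewartson I equation

$$
iu_t+\Delta u+uv=0,\qquad v_{\xi\eta}+\tfrac12\Delta|u|^2=0. \tag{1.1}
$$

Here $\Delta=\partial_\xi^2+\partial_\eta^2$ and the field $v$ is real.

The equation arose in the theory of water waves [2] and is known for its localized solutions [3], [4]. Iteration of one of its Bäcklund transformations produces the two-dimensional Toda lattice, which thus serves as a dressing chain [5], [6]. A lattice cut at both ends, called an open chain, can be integrated in closed form. Habibullin and Khakimova [1] used the open chain with two fields to obtain the solutions

$$
u=-\frac{\beta_1(\xi,t)\beta_2(\eta,t)}{R},\qquad R_\xi=\tfrac12|\beta_1|^2,\quad R_\eta=\tfrac12|\beta_2|^2, \tag{1.2}
$$

where $\beta_1,\beta_2$ solve the free Schrödinger equation. They conjectured that the open chain with any number $N$ of fields ($A_N$ in their notation) generates solutions of (1.1).

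The closest earlier work is by Leznov and Yuzbashyan [7]. They noted the reflection symmetry of the chain and imposed the reality condition, in a particular form, on the chain of length $2m$. This gave solutions depending on $m+m$ solutions of Schrödinger equations with real potentials, so the existence part of the hypothesis for even $N$ is already in [7]. Gram determinant formulas of the same kind come from inverse scattering, the bilinear method and binary Darboux transformations [4], [8], [9]. Solutions with arbitrary functions have also been found by separation of variables [10].

All these results are constructions. They leave open whether some other formula with an arbitrary function could give solutions whose dressing chain is infinite. We prove a converse theorem: if a solution can be deformed by an arbitrary solution of a Schrödinger equation in $(\xi,t)$, or by an arbitrary function of $(\xi,t)$, then its chain terminates. No assumption is made on the form of the dependence on $\xi,\eta,t$. We also show that open chains give nothing besides the Gram solutions.

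Our model is the classical theorem that a linear hyperbolic equation has a solution expressed through an arbitrary function and its derivatives only if its Laplace sequence terminates [11], [12]. For nonlinear equations in two variables see [13], [14]. The direct analogue for the Toda lattice is false, since even the infinite lattice has the conformal symmetry with an arbitrary function of $\xi$. In our proof the termination is forced by the evolution in $t$.

The paper is arranged as follows. In §2 we recall the dressing chain and state the main theorem. In §3 we recall the Gram solutions and compute their chains. The formulas of these two sections are essentially known, and are derived in order to fix the normalizations. The converse results are in §§4–6. In §4 every finite chain is shown to give a Gram solution, in §5 the termination criterion is proved, and in §6 it is applied to nonlinear families. Two examples are given in §7.

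## 2 Problem statement

All functions are real-analytic, and all constructions are local near a generic point. The notation $f\neq0$ means that $f$ does not vanish identically. We shrink the domain without comment in order to divide by such functions. A bar denotes complex conjugation and $\dagger$ Hermitian conjugation.

Equation (1.1) is the reduction $q=u$, $r=\bar u$ of the coupled system

$$
iq_t+\Delta q+vq=0,\qquad -ir_t+\Delta r+vr=0,\qquad v_{\xi\eta}+\tfrac12\Delta(qr)=0. \tag{2.1}
$$

Its linearization is

$$
\begin{aligned}
&(i\partial_t+\Delta+v)\,\delta q=-q\,\delta v,\qquad (-i\partial_t+\Delta+v)\,\delta r=-r\,\delta v,\\
&\delta v_{\xi\eta}+\tfrac12\Delta(r\,\delta q+q\,\delta r)=0.
\end{aligned}\tag{2.2}
$$

In (2.2) the unknowns $\delta q,\delta r,\delta v$ are independent and complex, also when $r=\bar q$.

The Bäcklund transformation of [5], [6] and its inverse are

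$$
\begin{aligned}
\mathcal B(q,r,v)&=\Big(-\frac1r,\ \ r\big(4(\ln r)_{\xi\eta}-qr\big),\ \ v+2\Delta\ln r\Big), && r\neq0,\\
\mathcal B^{-1}(q,r,v)&=\Big(q\big(4(\ln q)_{\xi\eta}-qr\big),\ \ -\frac1q,\ \ v+2\Delta\ln q\Big), && q\ne0.
\end{aligned}\tag{2.3}
$$

**Lemma 2.1.** *The maps $\mathcal B^{\pm1}$ take solutions of (2.1) to solutions. Their linearizations take nonzero solutions of (2.2) to nonzero solutions.*

*Proof.* Put $r=e^\varphi$, $g=-qr$, $k=4\varphi_{\xi\eta}$ and $h=g+k$. The new triple is $(-e^{-\varphi},\,hr,\,v+2\Delta\varphi)$. The second equation of (2.1) reads

$$
E:=-i\varphi_t+\Delta\varphi+(\nabla\varphi)^2+v=0.
$$

For the new triple, the left side of the first equation is $-e^{-\varphi}E=0$. The third equation holds because $(v+2\Delta\varphi)_{\xi\eta}=\frac12\Delta h$.

Let $T=-i\partial_t+2\nabla\varphi\cdot\nabla+2(\Delta\varphi)$. The first equation for $q=-ge^{-\varphi}$ becomes $Tg=\Delta g$. The relation $4E_{\xi\eta}=0$ becomes $Tk=-\Delta k-2\Delta g$. Hence $Th+\Delta h=0$, and the left side of the second equation for the new triple is $r(Th+\Delta h+hE)=0$.

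The involution $(q,r,v)\mapsto(\bar r,\bar q,\bar v)$ preserves (2.1) and conjugates $\mathcal B$ into $\mathcal B^{-1}$. This gives the claim for $\mathcal B^{-1}$. The computation remains valid for functions with values in $\mathbb C[\varepsilon]/(\varepsilon^2)$, so the linearized maps preserve (2.2). They are mutually inverse. ∎

Let $(u,v)$ solve (1.1), with $u\neq0$. As long as the iteration is defined, write

$$
\mathcal B^n(u,\bar u,v)=(-1/p_n,\ p_{n+1},\ v_n).
$$

We call this triple the $n$-th *link*. The fields $p_n$ satisfy the Toda lattice

$$
4(\ln p_n)_{\xi\eta}=h_n-h_{n-1},\qquad h_n=p_{n+1}/p_n, \tag{2.4}
$$

with $p_0=-1/u$ and $p_1=\bar u$. This is the lattice of [1], where $p_n=e^{q_n}$. The *rank* of $u$ is the first $m\geqslant1$ with $p_{m+1}=0$. It is infinite if there is no such $m$.

The involution used in the lemma fixes the link $0$. Therefore, as in [7],

$$
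p_{1-n}=-1/\bar p_n. \tag{2.5}
$$

Thus $p_{m+1}=0$ if and only if $1/p_{-m}=0$, and then the chain consists of the $2m$ fields $p_{1-m},\dots,p_m$.

Following [1], we say that an open chain *generates* $u$ if two of its neighbouring fields are $-1/u$ and $\bar u$. Two neighbours determine all other fields by (2.4), so such a chain is the one just constructed. In particular, **an open chain with an odd number of fields generates no solution of (1.1).**

We shall twice use the following observation. Suppose that $1/p_n=\tau_1/\tau_0$, $h_n=4(\ln\tau_0)_{\xi\eta}$, and

$$
\tau_k\tau_{k,\xi\eta}-\tau_{k,\xi}\tau_{k,\eta}=\tau_{k+1}\tau_{k-1},\qquad k\geqslant1. \tag{2.6}
$$

Then induction with (2.4) gives

$$
h_{n-k}=4(\ln\tau_k)_{\xi\eta},\qquad 1/p_{n-k}=4^k\,\tau_{k+1}/\tau_k, \tag{2.7}
$$

as long as $\tau_0,\dots,\tau_k\neq0$.

Consider now a Schrödinger equation

$$
X_t=\mathcal HX,\qquad \mathcal H=i\partial_\xi^2+a(\xi,t)\,\partial_\xi+b(\xi,t), \tag{2.8}
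$$

with complex coefficients. A *Darboux deformation* of a solution of (2.1) is a nonzero triple $(P,Q,S)$ of differential operators in $\partial_\xi$, with coefficients depending on $\xi,\eta,t$, such that

$$
(\delta q,\delta r,\delta v)=(PX,QX,SX) \tag{2.9}
$$

satisfies (2.2) for every solution $X(\xi,t)$ of some fixed equation (2.8). Its *order* is the order of $P$.

**Theorem 2.2.** *For a solution of (1.1) with $u\neq0$ the following conditions are equivalent.*

*(a) It is generated by an open Toda chain, that is, its rank $m$ is finite.*

*(b) It is a Gram solution (3.3).*

*(c) It has a Darboux deformation.*

*(d) There is a nonzero triple of differential operators in $\partial_\xi,\partial_t$ such that (2.9) satisfies (2.2) for every function $X(\xi,t)$.*

*In this case the chain has $2m$ fields, the least size of the Gram matrix is $m$, and the least order of a Darboux deformation is $m$.*

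The theorem is the union of Theorems 3.1, 4.1, 5.2 and 5.3 below. By symmetry, $\xi$ may be replaced by $\eta$ in (c) and (d).

## 3 Gram solutions and their dressing chains

Let a row $\beta(\xi,t)$ and a column $\gamma(\eta,t)$, both of length $m$, satisfy

$$
i\beta_t+\beta_{\xi\xi}+U(\xi,t)\beta=0,\qquad i\gamma_t+\gamma_{\eta\eta}+V(\eta,t)\gamma=0, \tag{3.1}
$$

with real $U$ and $V$. By (3.1) the following equations for Hermitian matrices $A(\xi,t)$, $B(\eta,t)$ are compatible:

$$
\begin{aligned}
A_\xi&=\tfrac12\beta^\dagger\beta, & A_t&=\tfrac i2\big(\beta^\dagger\beta_\xi-\beta_\xi^\dagger\beta\big),\\
B_\eta&=\tfrac12\gamma\gamma^\dagger, & B_t&=\tfrac i2\big(\gamma_\eta\gamma^\dagger-\gamma\gamma_\eta^\dagger\big).
\end{aligned}\tag{3.2}
$$

Assume that $R=A+B$ has nonzero determinant. The *Gram solution of size $m$* is

$$
u=-\beta R^{-1}\gamma,\qquad v=U+V+2\Delta\ln|\det R|. \tag{3.3}
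$$

We call it *nondegenerate* if the Wronskians $W(\beta)$ in $\xi$ and $W(\gamma)$ in $\eta$ are nonzero.

**Theorem 3.1.** *The functions (3.3) solve (1.1). If $u\ne0$, its rank is at most $m$, with equality exactly in the nondegenerate case.*

*Proof.* Put $w_j=(\partial_\xi^j\beta)R^{-1}\gamma$, so that $w_0=-u$. Also put

$$
\alpha=\beta R^{-1}\beta^\dagger=2(\ln\det R)_\xi,\qquad \rho=\beta_\xi R^{-1}\beta^\dagger .
$$

Since $\alpha_\eta=-\frac12|u|^2$, we have

$$
4(\ln\det R)_{\xi\eta}=-|u|^2. \tag{3.4}
$$

This gives the second equation of (1.1). Further,

$$
\alpha_\xi=\rho+\bar\rho-\tfrac12\alpha^2,\qquad
w_{0,\xi\xi}=w_2-\tfrac12\alpha w_1+\big(\tfrac14\alpha^2-\tfrac12\rho-\tfrac12\alpha_\xi\big)w_0 .
$$

The terms of $iw_{0,t}$ that come from $\beta_t$ and $A_t$ are

$$
-w_2-Uw_0+\tfrac12\alpha w_1-\tfrac12\bar\rho\,w_0 .
$$

Their sum with $w_{0,\xi\xi}$ is $-(U+\alpha_\xi)w_0$. Transposition exchanges the roles of $(\beta,A,\xi)$ and $(\gamma,B,\eta)$, and gives the corresponding identity in $\eta$. Adding the two identities, we obtain the first equation of (1.1).

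Let $\beta_{[k]}$ be the matrix with rows $\beta,\dots,\partial_\xi^{k-1}\beta$, and let $\gamma_{[k]}$ have columns $\gamma,\dots,\partial_\eta^{k-1}\gamma$. Set $\tau_0=\det R$ and

$$
\tau_k=(-1)^k\det\begin{pmatrix}R&\gamma_{[k]}\\ \beta_{[k]}&0\end{pmatrix}
=\det R\cdot\det\big(\beta_{[k]}R^{-1}\gamma_{[k]}\big).
$$

The rows of $R_\xi$ are multiples of $\beta$, and the columns of $R_\eta$ are multiples of $\gamma$. So for $k\geqslant1$ the derivative $\partial_\xi$ acts only on the last row of the bordered determinant, and $\partial_\eta$ only on the last column. Jacobi's identity for minors now gives (2.6). By (3.4), formula (2.7) applies with $n=0$.

Clearly $\tau_{m+1}=0$ and $\tau_m=W(\beta)W(\gamma)$. Hence the rank is at most $m$, and it is less than $m$ in the degenerate case.

Suppose that both Wronskians are nonzero, and let $\psi=R^{-1}\gamma$. By induction, $\partial_\eta^j\psi$ equals $R^{-1}\partial_\eta^j\gamma$ plus a combination of the vectors $R^{-1}\partial_\eta^l\gamma$ with $l<j$. It follows that the components of $\psi$ are linearly independent functions of $\eta$, and that $\tau_k/\tau_0$ is the $\eta$-Wronskian of $\beta\psi,\dots,(\partial_\xi^{k-1}\beta)\psi$. For $k\leqslant m$ these functions are linearly independent, so $\tau_k\neq0$. The rank is therefore $m$. ∎

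For $m=1$ and $U=V=0$ we recover (1.2). One correction to [1] is needed here. If the integrals in $R$ are taken from zero, then by (3.2) the additive term $C$ must satisfy

$$
C'(t)=-\operatorname{Im}(\bar\beta\beta_\xi)|_{\xi=0}-\operatorname{Im}(\bar\gamma\gamma_\eta)|_{\eta=0}.
$$

It is constant only if the right side vanishes, as it does in the Gaussian example of [1].

## 4 All solutions generated by an open chain

**Theorem 4.1.** *Every solution of (1.1) of finite rank $m$ is a nondegenerate Gram solution of size $m$.*

*Proof.* Put $N=2m$. A prime denotes the derivative in the spatial variable on which a function depends.

*Step 1. Separation of variables at the end of the chain.* The last link is $(-f,0,v_m)$, where $f=1/p_m$. By (2.1),

$$
v_m=U_0(\xi,t)+V_0(\eta,t),\qquad if_t+\Delta f+(U_0+V_0)f=0,
$$

with complex $U_0,V_0$. The determinants $\sigma_0=1$ and $\sigma_k=\det(\partial_\xi^j\partial_\eta^lf)_{0\leqslant j,l<k}$ satisfy (2.6). Thus

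$$
1/p_{m-k}=4^k\sigma_{k+1}/\sigma_k,\qquad 0\leqslant k\leqslant N, \tag{4.1}
$$

where $\sigma_1,\dots,\sigma_N\neq0$ and $\sigma_{N+1}=0$.

The determinant $\sigma_{N+1}$ is the $\eta$-Wronskian of $f,\dots,\partial_\xi^Nf$. Hence $f$ solves a linear ordinary differential equation of order $N$ in $\xi$ whose coefficients do not depend on $\eta$. So

$$
f=F(\xi,t)^TG(\eta,t),
$$

where $F,G$ are columns of length $N$. Their Wronskians are nonzero, because their product is $\sigma_N$.

Separating variables in the equation for $f$, we get

$$
iF_t+F''+U_0F=M(t)F,\qquad iG_t+G''+V_0G=-M(t)^TG.
$$

Replace $F,G$ by $gF,\ g^{-T}G$, where $ig_t+gM=0$. Then

$$
iF_t+F''+U_0F=0,\qquad iG_t+G''+V_0G=0. \tag{4.2}
$$

*Step 2. The reality condition.* Define rows $\hat F,\hat G$ by $\hat FF^{(k)}=\hat GG^{(k)}=\delta_{k,N-1}$ for $0\leqslant k<N$. By Cramer's rule, $\sigma_{N-1}/\sigma_N=\hat F\hat G^T$. Since $p_{1-m}=-\bar f$ by (2.5), formula (4.1) with $k=N-1$ gives

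$$
F^\dagger\bar G=-4^{1-N}\hat F\hat G^T.
$$

The components of $F$ are linearly independent, and so are those of $G$. Hence there is an invertible matrix $J(t)$ with

$$
\hat F=F^\dagger J,\qquad \hat G=-4^{N-1}G^\dagger J^{-T}.
$$

Differentiating the defining relations of $\hat F$ and $\hat G$, we find for $j+k\leqslant N-1$

$$
F^{(j)\dagger}JF^{(k)}=(-1)^j\delta_{j+k,N-1},\qquad
G^{(j)\dagger}J^{-T}G^{(k)}=-4^{1-N}(-1)^j\delta_{j+k,N-1}. \tag{4.3}
$$

As $N$ is even, the first relation implies $F^\dagger(J+J^\dagger)F^{(k)}=0$ for all $k<N$. Therefore $J^\dagger=-J$.

*Step 3. The matrix $J$ can be made constant.* For $k\leqslant N-2$, differentiate $F^\dagger JF^{(k)}=0$ in $t$ and use (4.2). The terms with $U_0$ vanish by (4.3). What remains is

$$
F^\dagger J_tF^{(k)}=-i\,\partial_\xi\big(F^\dagger JF^{(k+1)}-F'^\dagger JF^{(k)}\big)=0.
$$

Thus $F^\dagger J_t=\kappa F^\dagger J$ for a scalar $\kappa$. Being an eigenvalue of $J_tJ^{-1}$, it does not depend on $\xi$. So $J_t=\kappa(t)J$, and $\kappa$ is real because $J$ is skew-Hermitian.

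Multiply $F$, and divide $G$, by $\exp\frac12\int\kappa\,dt$. This makes $J$ constant and changes $U_0,V_0$ only by functions of $t$.

By (4.3), the span of $F,\dots,F^{(m-1)}$ is isotropic, so the Hermitian form $iJ$ has signature $(m,m)$. After a constant change $F\to gF$, $G\to g^{-T}G$ we may assume

$$
J=J^{-T}=(-1)^{m-1}\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$

*Step 4. The Gram matrix.* Let $\mathcal F=(F,\dots,F^{(m-1)})$ and $\mathcal G=(G,\dots,G^{(m-1)})$. Mark upper and lower halves by the subscripts $+$ and $-$. The square blocks $\mathcal F_\pm,\mathcal G_\pm$ are Wronski matrices of independent functions, hence invertible. Put

$$
H=\mathcal F_-\mathcal F_+^{-1},\quad K=\mathcal G_+\mathcal G_-^{-1},\quad
x=F_-^{(m)}-HF_+^{(m)},\quad y=G_+^{(m)}-KG_-^{(m)}.
$$

Relations (4.3) with $j,k<m$ say that $H$ and $K$ are Hermitian. With $j<m$ and $k=m$ they say that

$$
x^\dagger=e_m^T\mathcal F_+^{-1},\qquad 4^{N-1}y^\dagger=e_m^T\mathcal G_-^{-1},
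$$

where $e_m$ is the last basis vector. Consequently,

$$
H'=(\mathcal F_-'-H\mathcal F_+')\mathcal F_+^{-1}=xx^\dagger,\qquad K'=4^{N-1}yy^\dagger. \tag{4.4}
$$

By (4.2), $i\mathcal F_t=-\mathcal F''-\mathcal F\,\Theta$, where the $m\times m$ matrix $\Theta$ is built from derivatives of $U_0$. This matrix cancels in $H_t$, and we get

$$
iH_t=-H''-2H'\mathcal F_+'\mathcal F_+^{-1}.
$$

Since $x'^\dagger=-x^\dagger\mathcal F_+'\mathcal F_+^{-1}$, it follows that

$$
H_t=i(x'x^\dagger-xx'^\dagger). \tag{4.5}
$$

Cross-differentiation of (4.4) and (4.5) gives $\zeta x^\dagger=x\zeta^\dagger$, where $\zeta=ix_t+x''$. Hence $\zeta=-Ux$ with a *real* function $U$. The same argument applies to $K$ and $y$, and gives a real function $V$. Thus (3.1) and (3.2) hold for

$$
\beta=\sqrt2\,x^T,\qquad \gamma=-2^{N-1/2}y,\qquad A=H^T,\qquad B=K.
$$

*Step 5. The formula for $u$.* We have $\mathcal F^T\mathcal G=\mathcal F_+^TR\,\mathcal G_-$ with $R=A+B$. So $\det R\neq0$, because $\sigma_m\ne0$.

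In the determinant $\sigma_{m+1}$, subtract combinations of lower derivatives to replace $F^{(m)}$ by $\binom0x$ and $G^{(m)}$ by $\binom y0$. This gives

$$
\sigma_{m+1}=\det\begin{pmatrix}\mathcal F_+^TR\,\mathcal G_-&\mathcal F_+^Ty\\ x^T\mathcal G_-&0\end{pmatrix}=-\sigma_m\,x^TR^{-1}y .
$$

By (4.1), $u=-1/p_0=2^Nx^TR^{-1}y=-\beta R^{-1}\gamma$. The first equation of (1.1) determines $v$ from $u$, so $v$ is also given by (3.3). Nondegeneracy follows from Theorem 3.1. ∎

## 5 A criterion for termination of the chain

Apply the Cauchy–Kovalevskaya theorem to (2.8), with data on a line $\xi=\mathrm{const}$. It shows that any finite number of the values $X,X_\xi,X_{\xi\xi},\dots$ at a point can be prescribed freely. Hence a differential operator in $\partial_\xi$ that annihilates all solutions of (2.8) is zero. Moreover,

$$
\partial_t(PX)=(P_t+P\mathcal H)X,
$$

so that equations (2.2) for a Darboux deformation are identities between operators in $\partial_\xi$. We put $\operatorname{ord}0=-\infty$.

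**Lemma 5.1.** *Let $(P,Q,S)$ be a Darboux deformation of a solution of (2.1) with $q\neq0$. Then $P\neq0$ and $\operatorname{ord}Q\leqslant\operatorname{ord}P-1$.*

*Proof.* Let $L$ be an operator of order $k$ with leading coefficient $\ell$. On solutions of (2.8),

$$
(\pm i\partial_t+\Delta+v)(LX)=(1\mp1)\,\ell\,\partial_\xi^{k+2}X+\text{terms of order at most }k+1.
$$

With the upper sign the leading term cancels. As $q\neq0$, the first equation of (2.2) gives

$$
\operatorname{ord}S\leqslant\operatorname{ord}P+1.
$$

With the lower sign there is no cancellation. So the second equation of (2.2) gives, whether or not $r$ vanishes,

$$
\operatorname{ord}Q+2\leqslant\operatorname{ord}S.
$$

These two inequalities prove the estimate. They also show that $P=0$ would force $S=Q=0$. ∎

**Theorem 5.2.** *If a solution of (1.1) with $u\ne0$ has a Darboux deformation of order $k$, then its rank is at most $k$. A solution of finite rank $m$ has a Darboux deformation of order exactly $m$.*

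*Proof.* The linearization of $\mathcal B$ involves only $\partial_\xi$, $\partial_\eta$ and multiplication by functions. By Lemma 2.1, it carries the given deformation to a Darboux deformation $(P_n,Q_n,S_n)$ of the $n$-th link, for every $n$ with $p_1,\dots,p_n\ne0$. By (2.3),

$$
P_{n+1}=p_{n+1}^{-2}\,Q_n .
$$

The first component $-1/p_n$ of each of these links is nonzero. Lemma 5.1 therefore gives

$$
0\leqslant\operatorname{ord}P_n\leqslant k-n.
$$

So the chain cannot contain a nonzero field $p_{k+1}$, and the rank is at most $k$.

Conversely, let the rank be $m$, and use the notation of §4. At the last link $(-f,0,v_m)$ take

$$
\delta q=X\,G_1,\qquad \delta r=\delta v=0,\qquad iX_t+X_{\xi\xi}+U_0X=0,
$$

where $G_1$ is the first component of $G$. This is a Darboux deformation of order $0$. By (2.3), each application of $\mathcal B^{-1}$ raises the order by at most one. After $m$ steps we obtain a Darboux deformation of $(u,\bar u,v)$ of order at most $m$. By the first part, its order is exactly $m$. ∎

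**Theorem 5.3.** *Condition (d) of Theorem 2.2 holds if and only if the rank is finite.*

*Proof.* Assume (d), and restrict $X$ to solutions of $X_t=iX_{\xi\xi}+\kappa X$ with a constant $\kappa$. An operator with full symbol $L(\lambda,\omega)$ in $(\partial_\xi,\partial_t)$ becomes the operator in $\partial_\xi$ with symbol $L(\lambda,i\lambda^2+\kappa)$. If $L\neq0$, this symbol is nonzero for all but finitely many $\kappa$. We obtain a Darboux deformation, and Theorem 5.2 applies.

Conversely, let the rank be finite, and put $\mathcal L=i\partial_t+\partial_\xi^2+U_0$. We look for operators $D_0,\dots,D_N$ in $\partial_\xi,\partial_t$, with coefficients depending on $(\xi,t)$, such that

$$
\mathcal LD_j+F_jD_0=0,\qquad j=1,\dots,N. \tag{5.1}
$$

Their existence follows from the usual Ore argument. Take all $D_j$ of order at most $k$, and write coefficients to the right of the derivatives. Then (5.1) is a homogeneous linear algebraic system over the field of meromorphic functions. It has $(N+1)\binom{k+2}2$ unknowns and at most $N\binom{k+4}2$ equations, so for large $k$ it has a nonzero solution. Here $D_0\neq0$, since otherwise all $D_j$ would vanish.

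By (4.2) and (5.1), the functions

$$
\delta q=-\sum_{j=1}^N(D_jX)\,G_j,\qquad \delta r=0,\qquad \delta v=D_0X
$$

solve (2.2) at the last link for every $X(\xi,t)$. Applying the linearization of $\mathcal B^{-m}$, we obtain (d). ∎

This completes the proof of Theorem 2.2.

## 6 Explicit families of solutions

Formula (1.2) contains integrals of the functional parameter as well as the parameter itself. We now show that the criterion covers such formulas.

Let $\beta(\xi,t)$ range over the scalar solutions of $i\beta_t+\beta_{\xi\xi}+U\beta=0$, where $U(\xi,t)$ is fixed and may be complex. Define *quadratures* $z_1,\dots,z_s$ successively by

$$
z_{j,\xi}=f_j,\qquad z_{j,t}=g_j. \tag{6.1}
$$

Here $f_j,g_j$ are analytic functions of $\xi,t,z_1,\dots,z_{j-1}$ and of finitely many $\xi$-derivatives of $\beta$, holomorphic in the complex arguments. Each pair (6.1) is assumed compatible for all $\beta$ and all constants of integration.

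An *explicit family* is a formula

$$
(q,r,v)=\Phi(\xi,\eta,t,\beta,\beta_\xi,\dots,z_1,\dots,z_s), \tag{6.2}
$$

analytic in the same sense on an open set, which solves (2.1) for all admissible $\beta$ and all constants of integration. It has *type* $(d,s)$ if the functions $f_j$ and the formula for $q$ contain derivatives of $\beta$ of order at most $d$. Any other parameters are held fixed and absorbed into the dependence on $\xi,\eta,t$. We say that the family depends on $\beta$ *essentially* at a given member if its first variations there span an infinite-dimensional space.

A formula for (1.1) normally contains $\bar\beta$ as well, and this case is included. Indeed, the statement that the formula solves (1.1) is an analytic identity in the values of $\beta$, $\bar\beta$, their derivatives and the quadratures at a point. These values can be prescribed freely. So the identity persists when $\bar\beta$ is replaced by an independent solution of the conjugate equation. Fixing that solution gives a family (6.2). Each real variation is the sum of a variation of this family and its image under the involution of §2, so essential dependence is inherited.

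**Theorem 6.1.** *Let a solution of (1.1) with $u\ne0$ belong to an explicit family of type $(d,s)$ that depends on $\beta$ essentially at this member. Then it is generated by an open Toda chain with at most $2(d+s)$ fields, and it is a Gram solution of size at most $d+s$.*

*Proof.* Linearize (6.1) and (6.2). The function $X=\delta\beta$ is an arbitrary solution of an equation (2.8). The variations of $q,r,v$ are linear in the derivatives of $X$ and in the functions $\delta z_j$. We remove the $\delta z_j$ one at a time, changing the parameter $X$ as we go.

Suppose that $\delta\beta,\dots,\partial_\xi^d\delta\beta$ and $\delta z_1,\dots,\delta z_{j-1}$ are already given by operators of order at most $e$, applied to an arbitrary solution $X$ of an equation (2.8). At the start, $e=d$.

Then $\delta z_{j,\xi}=LX$ with $\operatorname{ord}L\leqslant e$. Write $L=\partial_\xi\circ L_0+\phi$, where $\phi$ is a function and $\operatorname{ord}L_0<e$. The function $Z=\delta z_j-L_0X$ satisfies

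$$
Z_\xi=\phi X,\qquad Z_t=MX
$$

for some differential operator $M$. Compatibility for all $X$ means that

$$
\partial_\xi\circ M=\phi_t+\phi\mathcal H. \tag{6.3}
$$

If $\phi=0$, then $M=0$ and $Z$ is constant. We set this constant to zero. This imposes one linear condition on the variations and gives $\delta z_j=L_0X$.

If $\phi\neq0$, the right side of (6.3) differs from $\partial_\xi\circ(i\phi\partial_\xi+a\phi-i\phi_\xi)$ by a multiplication operator. A nonzero operator of the form $\partial_\xi\circ L_1$ has positive order. Hence $M=i\phi\partial_\xi+a\phi-i\phi_\xi$, and

$$
X=\frac{Z_\xi}{\phi},\qquad Z_t=iZ_{\xi\xi}+\Big(a-2i\frac{\phi_\xi}{\phi}\Big)Z_\xi. \tag{6.4}
$$

The equation for $Z$ is again of the form (2.8). Conversely, let $Z$ be any of its solutions and put $X=Z_\xi/\phi$. Then $Z_t=MX$, and (6.3) shows that $X_t=\mathcal HX$. So $Z$ can serve as the new parameter.

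In both cases all previous quantities, together with $\delta z_j$, are now given by operators of order at most $e+1$.

After $s$ steps the variations have the form (2.9), with $\operatorname{ord}P\leqslant d+s$. At most $s$ linear conditions have been imposed on an infinite-dimensional space, so $(P,Q,S)\neq0$. Theorems 5.2 and 4.1 finish the proof. ∎

The bound is attained for every $m$, in two ways.

First, let the component $F_1$ in §4 range over all solutions of (4.2), and apply $\mathcal B^{-m}$ to $(-F^TG,0,v_m)$. This is a family of type $(m,0)$. Its variations are those constructed in Theorem 5.2, so the dependence is essential.

Second, vary only the first component of $\beta$ in a nondegenerate solution (3.3), keeping $\beta^\dagger$ fixed. Only the first column of $A$ changes, so the type is $(0,m)$. If $X$ and $Z$ are the variations of this component and this column, then

$$
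\delta q=-(X-\beta R^{-1}Z)\,(R^{-1}\gamma)_1 .
$$

When $\delta q=0$, equations (3.2) give a closed linear first-order system for $Z$ in both $\xi$ and $t$. The kernel of $(X,Z)\mapsto\delta q$ is therefore finite-dimensional, and the dependence is again essential.

Taking $(d,s)=(0,1)$ in Theorem 6.1 describes the exact scope of the result of [1].

**Corollary 6.2.** *Let a family of solutions of (1.1) be given by a formula with one quadrature and no derivatives of its functional parameter. Every member with $u\neq0$ at which the dependence is essential has the form (1.2), where $\beta_1,\beta_2$ solve Schrödinger equations with real potentials and $R$ is determined by (3.2).*

## 7 Illustrative examples

The first example shows that every rank occurs among globally smooth solutions. The function

$$
\theta(\xi,t)=(1+4it)^{-1/2}\exp\Big(-\frac{\xi^2}{1+4it}\Big)
$$

and all its $\xi$-derivatives solve the free Schrödinger equation. Take $\beta=(\theta,\theta_\xi,\dots,\partial_\xi^{m-1}\theta)$ and $\gamma(\eta,t)=\beta(\eta,t)^T$. For a constant positive definite matrix $C$ put

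$$
R=C+\frac12\int_{-\infty}^{\xi}\beta^\dagger\beta\,d\xi'+\frac12\int_{-\infty}^{\eta}\gamma\gamma^\dagger\,d\eta' .
$$

Equations (3.2) hold because the integrands and their derivatives decay at $-\infty$. The matrix $R$ is positive definite, so (3.3) is smooth on $\mathbb R^3$. Both Wronskians are nonzero, and the rank is $m$. By Theorem 6.1, no explicit family with $d+s<m$ can contain this solution with essential dependence on its parameter.

The second example shows that (2.8) cannot be replaced by an arbitrary linear equation in Theorem 5.2. The solution $u=1$, $v=0$ has infinite rank, since $\mathcal B$ exchanges $(1,1,0)$ and $(-1,-1,0)$. Fix $\mu\neq0$, put $\Lambda=\partial_\xi^2+\mu^2$, and let $\chi(\xi,t)$ be any solution of

$$
\chi_{\xi tt}+\Lambda^2\big(\chi_\xi-\mu^{-1}\chi\big)=0.
$$

Substitution shows that

$$
\delta q=e^{\mu\eta}(\Lambda\chi_\xi-i\chi_{\xi t}),\qquad
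\delta r=e^{\mu\eta}(\Lambda\chi_\xi+i\chi_{\xi t}),\qquad
\delta v=-\mu^{-1}e^{\mu\eta}\Lambda^2\chi
$$

satisfy (2.2). Exponential solutions $\chi$ give an infinite-dimensional space of such variations. The equation for $\chi$ couples the two signs of the Schrödinger dispersion, and so the cancellation used in Lemma 5.1 is absent.

## Conclusion

The hypothesis of [1] fails for an odd number of fields. For $2m$ fields the open chain generates precisely the nondegenerate Gram solutions of size $m$. The method is also complete in the following sense: a solution that can be deformed by an arbitrary solution of a Schrödinger equation, through finitely many derivatives and quadratures, comes from an open chain. Half the length of that chain is the least possible value of $d+s$.

The results are local and concern analytic solutions. We have not treated families whose parameter obeys a general equation in $(\xi,t)$, for instance a nonlinear one. We expect that such families also come from open chains whenever they contain an arbitrary function of $\xi$. The second example of §7 shows that linearization at a single solution is not enough to prove this.
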